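# A direct proof that the vacuum is the only irreducible ordinary module at certain collapsing levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović, Kac, Möseneder Frajria, Papi and Perše found a family of simple affine vertex superalgebras with exactly one irreducible ordinary module. Their proof uses the structure and representation theory of minimal W-algebras. We prove the whole theorem, including all super cases and $E_8$ at level $-10$, from the affine commutation relations and standard finite-dimensional Lie theory.

## 1. Introduction

Let $\mathfrak g$ be a basic simple Lie superalgebra with an even highest root $\theta$ defining a minimal grading. Normalize the invariant form by $(\theta|\theta)=2$, and let $2h^\vee$ be the Casimir eigenvalue on $\mathfrak g$. For $osp(N|n)$, the root $\theta$ is the highest root of $so(N)$.

For $k\ne-h^\vee$, let $V^k$ be the universal affine vertex algebra and $V_k$ its simple quotient. Let $KL_k$ be the category of $V_k$-modules in category $\mathcal O$ on which the Sugawara operator $L_0$ is diagonalizable with finite-dimensional eigenspaces. Modules differing by a parity shift are identified.

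The main classification theorem of [1] is the following.

**Theorem 1** ([1, Theorem 1.1]). *Suppose that one of the following holds.*

1. *$k=-h^\vee/6-1$, and $\mathfrak g$ is one of $A_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$, $E_8$, $psl(m|m)$ $(m\ge2)$, $osp(n+8|n)$ $(n\ge2)$, $spo(2|1)$, $F(4)$, $G(3)$, with either choice of $\theta$ for the last two.*
2. *$k=-h^\vee/2+1$ and $\mathfrak g=osp(n+4m+8|n)$, with $n\ge2$, $m\ge0$.*
3. *$k=-h^\vee/2+1$ and $\mathfrak g=D_{2m}$, with $m\ge2$.*
4. *$k=-10$ and $\mathfrak g=E_8$.*

*Then $V_k$ is the only irreducible module in $KL_k$.*

### Previous proofs

The proof in [1, §4] is a short deduction from three substantial results:

- the Kac–Wakimoto structure theory of minimal W-algebras [13];
- Arakawa's exactness and irreducibility theorems for quantum Hamiltonian reduction [5];
- the classification of collapsing levels [2].

Some Lie algebra cases also have proofs through Zhu algebras. Arakawa and Moreau [6] treat the Deligne series outside type $A$ using Joseph ideals. Perše [15] treats $D_4$, and [1, §8] deduces case (3) from his classification.

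Later work on the super cases [4] and on $D_{2m}$ [12] again uses Hamiltonian reduction. For Lie algebras, the weights of generators of the maximal ideal of $V^k$ have recently been determined by Kazhdan–Lusztig theory [10, 11]. I know of no earlier proof of all of Theorem 1 that avoids reduction.

### What is new

The proof in §§2–6 uses none of these results. It involves no W-algebra, cohomology, Zhu algebra or character formula. Its inputs are the PBW theorem, the normal-ordering, Casimir and Sugawara formulas, standard root data, and the decomposition of $E_8\otimes E_8$.

The method is to apply the residue of a vanishing field to the lowest-energy space of a module. On vectors near the highest weight, almost every term of the residue is zero. In all cases this gives the same linear relation, $(\star)$ below, and the theorem follows from a comparison of signs. Cases (2) and (3) need one more residue, that of a Pfaffian.

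The use of vanishing fields is classical; see for example [14]. For Lie algebras, our quadratic null vectors lie in the modules studied in [6, 15], and the Pfaffian for $D_{2m}$ appears in [1, §8]. The new steps are the uniform derivation and use of $(\star)$, the Pfaffian residue argument, and a positivity argument producing the null vectors for $E_8$. Every null vector is verified here.

Section 7 contains complements on complete reducibility. It is not used in the proof of Theorem 1.

## 2. Setup

We write
$$[x(m),x'(n)]=[x,x'](m+n)+m\,\delta_{m,-n}\,k\,(x|x'),$$
abbreviate $x(0)$ to $x$, and identify the Cartan subalgebra $\mathfrak h$ with $\mathfrak h^*$.

Choose root vectors $e,f$ for $\pm\theta$ with $(e|f)=1$, and put $h=[e,f]$. The eigenspaces of $\operatorname{ad}h$ give the minimal grading
$$\mathfrak g=\mathbb Cf\oplus\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\oplus\mathbb Ce .$$
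In all our cases $\mathfrak g_1\neq0$. Let $\mathfrak g^\natural$ and $\mathfrak h^\natural$ be the orthogonal complements of $h$ in $\mathfrak g_0$ and $\mathfrak h$.

The bracket $\mathfrak g_1\times\mathfrak g_1\to\mathbb Ce$ is nondegenerate, because $(f|[u,u'])=([f,u]|u')$. Choose bases $u_i$ and $u^i$ of $\mathfrak g_1$, consisting of homogeneous weight vectors, with $[u_i,u^l]=\delta_{il}e$. Let $\beta_i$ be the weight of $u_i$, and $\sigma_i=\pm1$ its parity sign.

The vector $y_i=[u^i,f]$ has weight $-\beta_i$, and $(u_i|y_l)=\delta_{il}$. Hence
$$[u_i,y_l]=\delta_{il}\,\beta_i\qquad\text{whenever }\beta_i=\beta_l. \tag{2.1}$$
Put $\Theta=\sum_i y_iu_i\in U(\mathfrak g)$.

We shall prove the following statement.

**Proposition 2.** *Let $(\mathfrak g,k)$ be as in Theorem 1. Let $M$ be a $V_k$-module, and let $E\subset M$ be a finite-dimensional irreducible $\mathfrak g$-submodule killed by all $x(n)$ with $n>0$. Then $E$ is trivial.*

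This implies Theorem 1. An irreducible $M\in KL_k$ contains such an $E$ in its lowest $L_0$-eigenspace. If $E$ is trivial, then $M$ is an irreducible quotient of $V^k$, so $M\cong V_k$.

Fix $M$ and $E$. Let $E_i$ be the $i$-eigenspace of $h$ in $E$, and let $j\in\mathbb Z_{\ge0}$ be the largest eigenvalue. **It suffices to prove $j=0$.** Indeed, $h$ then kills $E$, and so does the simple algebra $\mathfrak g$. In every case $k<0$, so $k\ne j$.

The central relation, for suitable $w\in E_{j-1}$, will be
$$(k+1-j+\Theta)\,w=0. \tag{$\star$}$$

Call $R\in V^k$ *null* if its image in $V_k$ is zero. In that case $R_{(0)}=\operatorname{Res}_zY(R,z)$ acts as zero on $M$.

**Lemma 3.** *A homogeneous vector $R\in V^k$ of positive degree is null if $\mathfrak g(1)R=0$. This condition holds if $f(1)R=0$ and $\mathfrak g_1R=0$.*

*Proof.* The space $\mathfrak g(1)$ generates all positive modes. If it kills $R$, then by PBW the ideal generated by $R$ lies in positive degrees, so it is proper.

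Under the second hypothesis, $\{x: x(1)R=0\}$ contains $f$ and is stable under $\operatorname{ad}\mathfrak g_1$, hence under $\operatorname{ad}\mathfrak g_{>0}$. The line $\mathbb Cf$ is stable under $\operatorname{ad}\mathfrak g_{\le0}$, so simplicity and PBW give $U(\mathfrak g_{>0})\cdot f=\mathfrak g$. ∎

**Lemma 4.** *Let $w\in E$. For homogeneous $x,x'\in\mathfrak g$,*
$$\bigl(x(-1)x'(-1)\mathbf 1\bigr)_{(0)}w=x(-1)\,x'w+(-1)^{|x||x'|}x'(-1)\,xw. \tag{2.2}$$
*If $x_1,\dots,x_t\in\mathfrak g$ kill $w$, and $n_1,\dots,n_t\ge1$, then*
$$\bigl(x_1(-n_1)\cdots x_t(-n_t)\,x(-1)\mathbf 1\bigr)_{(0)}w=x_1(-n_1)\cdots x_t(-n_t)\,xw. \tag{2.3}$$

*Proof.* In a normally ordered product, the annihilation part $\sum_{n\ge0}x(n)z^{-n-1}$ of a current acts first, and it sends $w$ to $z^{-1}xw$. This gives (2.2).

In (2.3), only the creation parts of $x_1,\dots,x_t$ contribute. These are regular at $z=0$, with values $x_i(-n_i)$. The remaining factor $x(z)w$ has a simple pole with residue $xw$. ∎

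## 3. Quadratic null vectors and case (1)

**Lemma 5.** *Suppose that $a\in\mathfrak h^\natural$ satisfies*
$$\sum_i\sigma_i\,\beta_i(a)\,\beta_i=-2k\,a. \tag{3.1}$$
*Then $aE_j=0$, and $(\star)$ holds on $aE_{j-1}$.*

*Proof.* The tensor $T=\sum_i u^i\otimes[a,u_i]$ does not depend on the choice of dual bases. Using the dual pairs $(u_i,u^i)$ and $(u^i,-\sigma_iu_i)$ gives
$$T=\sum_i\beta_i(a)\,u^i\otimes u_i=\sum_i\sigma_i\beta_i(a)\,u_i\otimes u^i. \tag{3.2}$$
Let $u_l$ act on the first factor using the first expression, and on the second factor using the second. We get $u_l\cdot T=\beta_l(a)(e\otimes u_l+u_l\otimes e)$. Since $[u_l,a]=-\beta_l(a)u_l$, it follows that $\mathfrak g_1$ kills
$$R=e(-1)a(-1)\mathbf 1+\tfrac12\sum_i\beta_i(a)\,u^i(-1)u_i(-1)\mathbf 1 .$$
By (2.1), $[[f,u^i],u_i]=\sigma_i\beta_i$. Therefore
$$f(1)R=\Bigl(ka+\tfrac12\sum_i\sigma_i\beta_i(a)\beta_i\Bigr)(-1)\mathbf 1=0,$$
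and $R$ is null by Lemma 3.

For $w\in E$, formulas (2.2) and (3.2) now give
$$e(-1)\,aw+a(-1)\,ew+\sum_i u^i(-1)\,[a,u_i]w=0 .$$
Applying $f(1)$ yields
$$(k-h)\,aw=\sum_i y_i\,[a,u_i]\,w. \tag{3.3}$$
For $w\in E_j$ the right side is zero, so $aw=0$. For $w\in E_{j-1}$ we then have $[a,u_i]w=-u_iaw$, and (3.3) becomes $(k+1-j+\Theta)aw=0$. ∎

### Case (1), except for $D_4$, $osp(n+8|n)$ and $spo(2|1)$

Here $\mathfrak g^\natural$ is simple or one-dimensional. Thus the invariant form $\operatorname{str}_{\mathfrak g_1}(\operatorname{ad}a\operatorname{ad}b)$ on $\mathfrak g^\natural$ equals $c\,(a|b)$ for a scalar $c$.

For $a\in\mathfrak h^\natural$, the symmetry $\beta\mapsto\theta-\beta$ gives $\sum_i\sigma_i\beta_i(a)=0$. So the left side of (3.1) lies in $\mathfrak h^\natural$ and equals $ca$. The projection of $\beta_i$ to $\mathfrak h^\natural$ is $\beta_i-\theta/2$, so taking the trace gives
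$$c\,\dim\mathfrak h^\natural=\sum_i\sigma_i\Bigl((\beta_i|\beta_i)-\tfrac12\Bigr).$$

The table lists the roots in $\mathfrak g_1$ with multiplicity. An entry $p\times\ell$ means $p$ roots of squared length $\ell$.

| $\mathfrak g$ | $\mathfrak g^\natural$ | $\dim\mathfrak h^\natural$ | even roots | odd roots | $c$ | $k$ |
|---|---|---|---|---|---|---|
| $A_2$ | $\mathbb C$ | 1 | $2\times2$ | none | $3$ | $-3/2$ |
| $G_2$ | $sl(2)$ | 1 | $2\times2,\ 2\times\frac23$ | none | $10/3$ | $-5/3$ |
| $F_4$ | $sp(6)$ | 3 | $8\times2,\ 6\times1$ | none | $5$ | $-5/2$ |
| $E_6$ | $sl(6)$ | 5 | $20\times2$ | none | $6$ | $-3$ |
| $E_7$ | $so(12)$ | 6 | $32\times2$ | none | $8$ | $-4$ |
| $E_8$ | $E_7$ | 7 | $56\times2$ | none | $12$ | $-6$ |
| $psl(m\vert m)$ | $sl(m-2\vert m)$ | $2m-3$ | $(2m-4)\times2$ | $2m\times0$ | $2$ | $-1$ |
| $F(4)$ | $so(7)$ | 3 | none | $8\times0$ | $4/3$ | $-2/3$ |
| $F(4)$ | $D(2,1;2)$ | 3 | $4\times2,\ 2\times1$ | $4\times0$ | $3$ | $-3/2$ |
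| $G(3)$ | $G_2$ | 2 | none | $6\times0,\ 1\times\frac12$ | $3/2$ | $-3/4$ |
| $G(3)$ | $osp(3\vert2)$ | 2 | $2\times2,\ 2\times\frac23$ | $4\times0$ | $8/3$ | $-4/3$ |

In each row $c=-2k$, so Lemma 5 applies to every $a\in\mathfrak h^\natural$. In particular, $E_j$ has the single weight $j\theta/2$.

Take $0\ne v\in E_j$. The vector $u_iy_lv=[u_i,y_l]v$ lies in $E_j$, so it is zero unless $\beta_i=\beta_l$. By (2.1),
$$u_iy_lv=\delta_{il}\tfrac j2\,v,\qquad\text{hence}\qquad \Theta\,y_lv=\tfrac j2\,y_lv .$$
Since $c\neq0$, we can choose $l$ and $a$ with $\beta_l(a)\ne0$. Then $y_lv\in aE_{j-1}$, and $(\star)$ reads
$$(k+1-\tfrac j2)\,y_lv=0 .$$
Applying $u_l$ gives $j(k+1-j/2)=0$. Since $k<-1/2$, the second factor is negative for $j\ge1$. Hence $j=0$.

### The case $spo(2|1)$, $k=-5/4$

Choose $u\in\mathfrak g_1$ with $[u,u]=2e$, and put $y=[f,u]$. Then $[u,y]=-h$ and $u(-1)^2=e(-2)$. Set
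$$R=\bigl(4e(-1)y(-1)+2u(-1)h(-1)-u(-2)\bigr)\mathbf 1 .$$
We compute
$$uR=\bigl((-4+4)\,e(-1)h(-1)+(2-2)\,e(-2)\bigr)\mathbf 1=0,$$
$$f(1)R=\bigl(4(k+1)+2-1\bigr)\,y(-1)\mathbf 1=0 .$$
So $R$ is null. The field of $u(-2)\mathbf 1$ is a derivative and has zero residue. For $0\neq v\in E_j$, formula (2.3) therefore gives
$$4e(-1)\,yv+2j\,u(-1)v=0.$$
Applying $f(1)$ gives $-(1+2j)\,yv=0$. Thus $jv=-uyv=0$, and $j=0$.

The cases $D_4$ and $osp(n+8|n)$ are included in §5.

## 4. A bound on chains of simple roots

In the remaining cases, fix a positive system with highest root $\theta$. Let $v\in E_j$ be a highest weight vector of $E$, of weight $\mu$. Then $j=(\mu|\theta)$.

**Lemma 6.** *Suppose that $(\star)$ holds on $\mathfrak g_{-1}v$. Let $\gamma_1,\dots,\gamma_s$ be even simple roots of squared length $2$ that form, in this order, a diagram of type $A_s$. Assume that*

- *$(\theta|\gamma_1)=1$, and $(\theta|\gamma_i)=0$ for $i>1$;*
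- *$(\mu|\gamma_s)>0$, and $(\mu|\gamma_i)=0$ for $i<s$.*

*Then $s\ge-k$.*

*Proof.* For positive roots $\gamma$, normalize root vectors by $(e_\gamma|f_\gamma)=1$. Put $\beta=\gamma_1+\dots+\gamma_s$ and $w=f_\beta v\in\mathfrak g_{-1}v$. Since $(\mu|\beta)>0$, we have $w\ne0$.

Let $\gamma$ be a positive root of $\mathfrak g_0$. Then $[e_\gamma,f_\beta]$ is zero or a multiple of $f_{\gamma_1+\dots+\gamma_t}$ for some $t<s$. The latter kills $v$, because its root is orthogonal to $\mu$. So $e_\gamma w=0$. Also $ew\in E_{j+1}=0$.

On vectors of weight $\nu$, the Casimir operator equals $(\nu+2\rho|\nu)+2\sum_{\gamma>0}f_\gamma e_\gamma$. Comparing its values on $v$ and $w$ gives
$$\Theta w=\bigl((\mu+\rho|\beta)-1\bigr)w=\bigl((\mu|\beta)+s-1\bigr)w .$$
Now $(\star)$ says that
$$k+s=(\mu|\theta-\beta).$$
The right side is nonnegative, since $\theta-\beta$ is an even positive root of squared length $2$. ∎

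## 5. Cases (2) and (3)

These cases, together with $D_4$ and $osp(n+8|n)$ from case (1), form the family
$$\mathfrak g=osp(N|n),\qquad N=n+4r,\qquad k=2-2r,$$
where $r\ge2$ and $n\ge0$ is even.

Use the positive system given by $\epsilon_1>\dots>\epsilon_{N/2}>\delta_1>\dots>\delta_{n/2}>0$, so that $\theta=\epsilon_1+\epsilon_2$. Put $\mu_i=(\mu|\epsilon_i)$. Dominance for $so(N)$ gives
$$\mu_1\ge\dots\ge\mu_{2r}\ge0,$$
where for $n=0$ we first twist by the diagram automorphism if necessary.

### Step 1: the quadratic relation

The weights of $\mathfrak g_1$ are $\epsilon_1+\lambda$ and $\epsilon_2+\lambda$, where $\lambda$ runs over the weights of $\mathbb C^{N-4|n}$. For $a=\epsilon_1-\epsilon_2$, the left side of (3.1) is therefore $(N-4-n)a=-2ka$.

Lemma 5 gives $\mu_1=\mu_2$. It also gives $(\star)$ on $\mathfrak g_{-1}v$, because $a$ acts there with eigenvalues $\pm1$.

### Step 2: the Pfaffian gives $\mu_{2r-1}=0$

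For distinct $i,l\le 2r$, define elements of $so(N)$ in terms of matrix units:
$$X_{il}=\mathsf E_{i,-l}-\mathsf E_{l,-i},\qquad Y_{il}=\mathsf E_{-l,i}-\mathsf E_{-i,l},\qquad A_{il}=\mathsf E_{i,l}-\mathsf E_{-l,-i}.$$
Their weights are $\epsilon_i+\epsilon_l$, $-\epsilon_i-\epsilon_l$ and $\epsilon_i-\epsilon_l$. The operators $x_{il}=X_{il}(-1)$ commute. Put $P_t=\operatorname{Pf}(x_{il})_{i,l\le2t}$ and $P_0=1$.

For $1\le t\le r$, write $p=2t-1$ and $q=2t$. We claim the following analogue of the classical Cayley identity:
$$Y_{pq}(1)\,P_t\,v=(k+2t-2-\mu_p-\mu_q)\,P_{t-1}\,v. \tag{5.1}$$

To prove it, expand along the last two rows:
$$P_t=x_{pq}P_{t-1}-\sum_{i,l<p,\ i\neq l}x_{ip}\,x_{lq}\,\partial_{il}P_{t-1},$$
where $\partial_{il}=-\partial_{li}=\partial/\partial x_{il}$. The first term contributes $(k-\mu_p-\mu_q)P_{t-1}v$. For the others, use
$$[Y_{pq},X_{ip}]=A_{iq},\qquad [Y_{pq},X_{lq}]=-A_{lp},\qquad [A_{iq},X_{lq}]=-X_{il}.$$
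The operators $Y_{pq}(1)$, $A_{iq}$ and $A_{lp}$ kill $v$ and commute with the entries of $P_{t-1}$. So the other terms contribute
$$\sum_{i,l<p,\ i\ne l}x_{il}\,\partial_{il}P_{t-1}\,v=2(t-1)P_{t-1}v,$$
by Euler's identity. This proves (5.1).

The same calculation applies to $\mathbf 1\in V^k$, with $\mu=0$. From now on let $p=2r-1$ and $q=2r$. Since $k=2-2r$, we obtain $Y_{pq}(1)P_r\mathbf 1=0$.

The vector $P_r\mathbf 1$ is invariant under the $sl(2r)$ generated by the $A_{il}$. It is therefore killed by every $Y_{il}(1)$, including $f(1)$. Each root vector of $\mathfrak g_1$ either lies in this $sl(2r)$ or commutes with all the $X_{il}$. Hence $P_r\mathbf 1$ is null by Lemma 3.

Take $w=Y_{pq}v$. For $\{i,l\}\neq\{p,q\}$, the bracket $[X_{il},Y_{pq}]$ is zero or a positive root vector, so $X_{il}w=0$. Each monomial of $P_r$ contains $x_{pq}$ at most once. Placing that factor last and using (2.3), we find
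$$0=(P_r\mathbf 1)_{(0)}w=P_{r-1}X_{pq}w=(\mu_{2r-1}+\mu_{2r})\,P_{r-1}v .$$
For $t<r$ the scalar in (5.1) is negative, so $P_{r-1}v\ne0$ by induction on $t$. Thus $\mu_{2r-1}=0$.

### Step 3: conclusion

Suppose $j>0$. Then $\mu_1=\mu_2>0=\mu_{2r-1}$, so
$$\mu_2=\dots=\mu_{s+1}>\mu_{s+2}$$
for some $s$ with $1\le s\le2r-3$. Lemma 6, applied to $\gamma_i=\epsilon_{i+1}-\epsilon_{i+2}$, gives $s\ge 2r-2$. This contradiction proves $j=0$.

## 6. Case (4): $E_8$ at level $-10$

It suffices to prove $(\star)$ on $\mathfrak g_{-1}v$. Indeed, suppose $\mu\neq0$. Take a shortest path in the Dynkin diagram from the unique node not orthogonal to $\theta$ to the support of $\mu$. By Lemma 6 this path has at least ten nodes, whereas the diagram has eight.

We use the standard decompositions [16]
$$\Lambda^2\mathfrak g=\mathfrak g\oplus X,\qquad S^2\mathfrak g=\mathbb C\oplus Z,\qquad X=\mathbf{30380},\quad Z=\mathbf{3875}\oplus\mathbf{27000}.$$
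The Casimir operator $C$ acts by $120$ on $X$, and by $96$ and $124$ on the two summands of $Z$.

Let $V[d]$ be the degree $d$ part of $V^{-10}$. By PBW,
$$V[2]\cong\mathfrak g\oplus\mathbb C\oplus Z,\qquad V[3]\cong\mathfrak g\oplus(\mathfrak g\otimes\mathfrak g)\oplus S^3\mathfrak g .$$

### Step 1: a copy of $X$ killed by $\mathfrak g(2)$

The map $x\mapsto(\operatorname{ad}x)^3$ is an equivariant cubic map from $\mathfrak g$ to $so(\mathfrak g)=\operatorname{ad}\mathfrak g\oplus X$. The operator $(\operatorname{ad}h)^3$ is not a derivation, since it acts by $1$ on $\mathfrak g_1$ and by $8$ on $[\mathfrak g_1,\mathfrak g_1]$. So $X$ occurs in $S^3\mathfrak g$, and hence at least twice in $V[3]$.

But $X$ occurs only once in $\operatorname{Hom}(\mathfrak g,V[1])\cong\mathfrak g\otimes\mathfrak g$. Hence some copy $X'\subset V[3]$ of $X$ is killed by $\mathfrak g(2)$. It is also killed by $\mathfrak g(3)$, because $X\not\cong\mathfrak g$.

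### Step 2: $X'$ is null

Choose an orthonormal basis $x_b$ of $\mathfrak g$ lying in $\sqrt{-1}$ times a compact real form. The contravariant Hermitian form on $V^{-10}$ satisfies $\langle\mathbf 1,\mathbf 1\rangle=1$ and $x_b(n)^*=x_b(-n)$. It is negative definite on $V[1]$, because $k<0$.

Since $2(k+h^\vee)=40$, the Sugawara formula reads
$$2\sum_{n>0}\sum_b x_b(-n)x_b(n)=40d-C\qquad\text{on }V[d]. \tag{6.1}$$

Let $S\ne0$ lie in one of the two summands of $Z\subset V[2]$, with Casimir eigenvalue $c$. Then $c>80$, and $\mathfrak g(2)S=0$ because this summand is not the adjoint module. By (6.1), not all $x_b(1)S$ vanish, and
$$(80-c)\langle S,S\rangle=2\sum_b\langle x_b(1)S,\,x_b(1)S\rangle<0 .$$
The two summands are orthogonal, so the form is positive definite on $Z$.

Next we check that $\mathfrak g(1)X'\subset Z$. This submodule of $V[2]$ is a quotient of $\mathfrak g\otimes X$, so it has no trivial summand. It is killed by $\mathfrak g(2)$, by Step 1. It therefore does not contain the adjoint summand $\mathfrak g(-2)\mathbf 1$, on which $x(2)x'(-2)\mathbf 1=2k(x|x')\mathbf 1$.

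For $R\in X'$, formula (6.1) now gives
$$2\sum_b\langle x_b(1)R,\,x_b(1)R\rangle=(120-120)\langle R,R\rangle=0 .$$
Positivity on $Z$ forces $\mathfrak g(1)R=0$. So $R$ is null.

### Step 3: the shape of the null vectors

The highest weight of $X$ is $2\theta-\alpha$, where $\alpha$ is the simple root with $(\alpha|\theta)=1$. So the largest eigenvalue of $h$ on $X'$ is $3$. Let $R$ lie in this eigenspace; then $\mathfrak g_1R=0$. By PBW,
$$R=e(-1)^2y(-1)\mathbf 1+e(-1)\sum_iu^i(-1)z_i(-1)\mathbf 1+R',$$
where $y\in\mathfrak g_{-1}$, $z_i\in\mathfrak g_0$, and $R'$ involves only modes of $\mathfrak g_{>0}$. The terms of $u_lR$ in $e(-1)^2\mathfrak g_0(-1)\mathbf 1$ give
$$z_l=-[u_l,y].$$

We claim that $R\mapsto y$ is injective. If $y=0$, then $R=R'$. On the part of $R'$ cubic in the $u^i(-1)$, the operator $u_l$ acts as $e(-1)\,\partial/\partial u^l(-1)$, modulo shorter PBW monomials. So the cubic part is zero, and
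$$R=e(-2)u(-1)\mathbf 1+u'(-2)e(-1)\mathbf 1$$
for some $u,u'\in\mathfrak g_1$. Now $\mathfrak g_1R=0$ gives $u+u'=0$, and $h(1)R=0$ gives $2u+u'=0$. Thus $R=0$, proving the claim.

The map $R\mapsto y$ commutes with $\mathfrak g^\natural=E_7$, and $\mathfrak g_{-1}=\mathbf{56}$ is irreducible. Hence every $y\in\mathfrak g_{-1}$ occurs.

### Step 4: the residue

Since $\mathfrak g_{>0}v=0$, formula (2.3) gives
$$0=R_{(0)}v=e(-1)\xi,\qquad \xi=e(-1)\,yv-\sum_iu^i(-1)\,u_iyv .$$
The vector $\xi$ has $h$-weight $j+1$, and
$$f(1)\xi=(k+1-j+\Theta)\,yv\in E_{j-1}.$$
Therefore
$$0=f(1)^2e(-1)\xi=\bigl((k-j-1)+(k-j+1)\bigr)f(1)\xi .$$
As $k\ne j$, this is $(\star)$ for $yv$.

This completes the proof of Proposition 2 and Theorem 1. ∎

## 7. Complements on complete reducibility

At the levels of Theorem 1, complete reducibility follows with no further input. It was proved in [1, §5] for Lie algebras and in [4] for superalgebras.

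**Corollary 7.** *For $(\mathfrak g,k)$ as in Theorem 1, every $M\in KL_k$ is a direct sum of copies of $V_k$.*

*Proof.* By Proposition 2, in any module of $KL_k$, an $L_0$-eigenvalue that is lowest in its class modulo $\mathbb Z$ equals $0$. So every nonzero module is $\mathbb Z_{\ge0}$-graded, with nonzero degree-zero part.

Proposition 2, applied to quotients of $M$, shows that all $\mathfrak g$-composition factors of the degree-zero part $M[0]$ are trivial. Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, it acts trivially on $M[0]$. Thus $R\otimes w\mapsto R_{(-1)}w$ is a module map $V_k\otimes M[0]\to M$. It is bijective in degree zero, so its kernel and cokernel vanish. ∎

The companion result [1, Theorem 1.2] has hypotheses stated in terms of the simple minimal W-algebra $W_k$. It says that, for a simple Lie algebra and $k\notin\mathbb Z_{\ge0}$, the category $KL_k$ is semisimple if $W_k$ is rational or $k$ is collapsing. Here "collapsing" means that $W_k$ is generated by its weight-one currents.

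I do not remove Hamiltonian reduction from that result. However, the next lemma replaces the self-extension theorem and the filtration argument used in [1].

**Lemma 8.** *Let $\mathfrak g$ be a simple Lie algebra. If every highest weight module in $KL_k$ is irreducible, then $KL_k$ is semisimple.*

*Proof.* For $M\in KL_k$, let $M^\vee$ be its contragredient module [8], twisted by the Chevalley involution. It lies in $KL_k$ and has the same weights as $M$.

Let $\lambda$ be a maximal weight of $M$. Choose $w\in M_\lambda$ and $\varphi\in M^\vee_\lambda$ with $\varphi(w)=1$. They generate irreducible submodules $L$ and $L'$. The annihilator $K\subset M$ of $L'$ is a maximal submodule not containing $w$, so $M=L\oplus K$.

For any weight $\nu$, the space $\bigoplus_{\lambda\ge\nu}M_\lambda$ is finite-dimensional. Finitely many such splittings therefore place $M_\nu$ inside a sum of irreducible submodules. ∎

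The rest of the deduction follows [1, 4] and uses three published facts.

- **(a)** Minimal reduction $H$ is exact on $\mathcal O$ and takes Verma modules to Verma modules. It takes the irreducible module of level $k$ and finite highest weight $\mu$ to a nonzero irreducible module when $k-(\mu|\theta)\notin\mathbb Z_{\ge0}$ [5, 13].
- **(b)** By the list in [2, Theorem 3.3], at a collapsing level $W_k$ is $\mathbb C$, a rank-one Heisenberg algebra, or $V_{k'}(\mathfrak a)$ for a simple ideal $\mathfrak a\subset\mathfrak g^\natural$. In the last case, either $k'\notin\mathbb Z_{\ge0}$ is collapsing for $\mathfrak a$, or $\mathfrak a=sl(2)$ and $k'+2\in\mathbb Q_{>0}$.
- **(c)** For $sl(2)$ with $k'+2\in\mathbb Q_{>0}$, highest weight modules in $KL_{k'}$ are irreducible [3, 7].

Let $M\in KL_k$ be a highest weight module. By (a), $H(M)$ is a highest weight module for $H(V_k)=W_k$. It is $\mathfrak g^\natural$-locally finite, since the complex computing it is.

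If $W_k$ is rational, then $H(M)$ is irreducible. If $k$ is collapsing, the same follows from (b), (c), the irreducibility of Fock modules, and induction on $\dim\mathfrak g$. By (a), $H$ is exact and kills no nonzero object of $KL_k$. So $M$ is irreducible, and Lemma 8 gives [1, Theorem 1.2].
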